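\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\err}{\varepsilon}

\begin{document}
\title{Every connected graph has an antimagic orientation:\\
An application of Euler trails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orient the edges of a graph $G$ and label them bijectively with
$1,\ldots,|E(G)|$. The sum at a vertex is the total of the labels entering it
minus the total of the labels leaving it. An orientation is \textit{antimagic}
if some labeling makes these sums pairwise distinct. In 2010, Hefetz, M\"utze,
and Schwartz conjectured that every connected graph has an antimagic
orientation. We prove this conjecture, with no restriction on the order or the
degrees. The proof is constructive, and its main tool is a decomposition into
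trails. The same method shows that a connected undirected graph is antimagic if
all its degrees are odd and it has an even number of edges.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless we call them multigraphs. A
\textit{labeling} of a graph with $m$ edges assigns the integers $1,\ldots,m$
to the edges bijectively. An undirected graph is \textit{antimagic} if some
labeling gives distinct totals on the edges at distinct vertices. In an
oriented graph, the \textit{sum} $s(v)$ is the total of the labels entering $v$
minus the total of the labels leaving $v$. Two vertices \textit{conflict} if
their sums are equal, and an orientation is \textit{antimagic} if some labeling
has no conflicts.

The subject has two central conjectures. Hartsfield and Ringel~\cite{HR}
conjectured that $K_2$ is the only connected graph that is not antimagic.
Hefetz, M\"utze, and Schwartz~\cite{HMS} conjectured that every connected graph
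has an antimagic orientation. Most results on either conjecture assume
regularity or large degrees. Cranston~\cite{Cr} proved the first conjecture for
regular bipartite graphs, and it was later proved for all regular
graphs~\cite{CLZ,CLPZ,BBV}. It also holds when the minimum degree is at least
$C\log |V(G)|$~\cite{AKLRY}, when the average degree exceeds a large
constant~\cite{Ec}, and when the minimum degree is at least 7~\cite{DY}.

Antimagic orientations are known for regular graphs~\cite{HMS,LSWYZ},
lobsters~\cite{GS}, graphs with very large maximum degree~\cite{Y+}, graphs
with very small or large independence number~\cite{SYZ}, and graphs with a
dominating clique~\cite{Al}. The closest result to ours is due to
Shan~\cite{Sh}, who found them for graphs with minimum degree at least 33 and
for bipartite graphs with no vertex of degree 0 or 2.

Here we prove the conjecture of Hefetz, M\"utze, and Schwartz in full:
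\textit{every connected graph has an antimagic orientation}
(Theorem~\ref{main}). We do not settle the conjecture of Hartsfield and Ringel,
but our method proves it for graphs with all degrees odd and an even number of
edges (Theorem~\ref{undirected}).

Our approach is as follows. If we direct a trail and give it consecutive
labels, then each pass through a vertex contributes $+1$ or $-1$, according as
the labels decrease or increase. We decompose the graph into trails so that
these contributions add up to $-1$, $0$, or $1$ at every vertex, whatever its
degree. Roughly, a vertex of odd degree ends one trail and a vertex of even
degree ends two. It remains to choose the order in which the trails receive
their labels. We give the odd vertices small sums and the even vertices large
sums, in absolute value. The sums at odd vertices can be packed so tightly that
errors of $\pm1$ matter, and we control these errors by a walk on a $3\times3$
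grid.

Labeling trails consecutively is a familiar device for regular
graphs~\cite{HMS,LSWYZ,CLPZ,BBV}, and grouping the child edges of a rooted tree
so that they cancel goes back to Kaplan, Lev, and Roditty~\cite{KLR}. We also
use two standard facts. The first is Euler's theorem.

\begin{fact}\label{euler}
If a connected multigraph has a vertex of odd degree, then it decomposes into
open trails so that each vertex of odd degree is an endpoint of exactly one
trail and no other vertex is an endpoint. Otherwise its edges form one closed
trail.
\end{fact}

\begin{fact}\label{forest}
Given a vertex $r$ of a connected multigraph, there is a spanning forest in
which every vertex other than $r$ has odd degree. The degree of $r$ in this
forest is odd if and only if the number of vertices is even.
\end{fact}
\begin{proof}
Root a spanning tree at $r$. Working upward from the leaves, keep the edge from
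a vertex to its parent exactly when an even number of its child edges were
kept. The last claim holds because the degree sum is even.
\end{proof}

\section{Decomposing a graph into links}\label{sec:links}

A \textit{passage} of a trail is a pair of consecutive edges; it occurs at the
vertex between them. In a closed trail, the last and first edges also form a
passage. We will color each trail red or blue, and its passages inherit its
color. The \textit{balance} at a vertex is the number of red passages there
minus the number of blue passages there.

\begin{lemma}\label{color}
Every loopless multigraph $R$ decomposes into red and blue trails so that each
vertex of odd degree is an endpoint of exactly one open trail, no other vertex
is an endpoint of an open trail, and every balance is in $\{-1,0,1\}$.
Moreover, the balance is at most $0$ at the endpoints of red open trails and at
least $0$ at the endpoints of blue open trails.
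\end{lemma}
\begin{proof}
At each vertex whose degree is 2 modulo 4, glue together the ends of two
incident edges. This joins the edges into strings. If a string is glued into a
closed loop, color it red and set it aside. Replace every other string by a
single edge, possibly a loop. In the resulting multigraph every even degree is
a multiple of 4, so a component with no odd degrees has an even number of
edges. Apply Fact~\ref{euler} to each component, and color the edges of each
trail alternately red and blue. Each edge of $R$ takes the color of its string.

At a vertex of even degree, the red and blue degrees are now both even and
differ by at most 2. At a vertex of odd degree they differ by 1, so exactly one
of them is odd. Apply Fact~\ref{euler} again, to each component of each color
class. If a vertex has red degree $p$ and blue degree $q$, then its balance is
$\lfloor p/2\rfloor-\lfloor q/2\rfloor$, which is as claimed.
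\end{proof}

From now until Section~\ref{sec:undirected}, $G$ is a connected graph with $n$
vertices. When $n$ is odd, we single out one vertex $r$, the \textit{root};
when $n$ is even there is no root. We may also reserve one \textit{spare edge},
which receives label 1. Let $G'$ be $G$ with the spare edge, if any, deleted.

\begin{lemma}\label{setup}
We can choose the root, the spare edge, and a spanning forest $F$ of $G'$ so
that the root has even degree in both $G'$ and $F$, every other vertex has odd
degree in $F$, and one of the following holds.
\begin{enumerate}
\item[(a)] The spare edge is $rv$, where $d_{G'}(v)\equiv1\pmod 4$.
\item[(b)] The spare edge is $uv$, where $d_{G'}(u)\equiv2\pmod4$. The root, if
any, is neither $u$ nor $v$, and its degree is a multiple of $4$.
\item[(c)] There is no spare edge, and each vertex whose degree is $3$ modulo
$4$ has all its edges in $F$. Unless $G$ is Eulerian, the degree of the root,
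if any, is a multiple of $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose that $n$ is odd, $G$ is not Eulerian, and no degree is a multiple
of 4. Then $G$ has degrees of both parities, so it has an edge $rv$ with $d(r)$
odd and $d(v)$ even. Call such an edge \textit{mixed}. If some mixed edge is
not a cut-edge, choose it. Otherwise, choose a mixed edge $rv$ so that the
component $U$ of $G-rv$ containing $r$ is smallest.

We claim that in the latter case every vertex of $U$ has odd degree in $G$. If
not, then $U$ contains a component $W$ of the subgraph induced by the vertices
of even degree. The number of edges leaving $W$ is positive and even, and they
are all mixed. Being cut-edges, they lead to distinct components of $G-W$. One
such component misses $r$, so it is properly contained in $U$, contrary to our
choice. This proves the claim. Since just one edge leaves $U$, the order of $U$
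is odd.

Thus, in either case, the component of $G-rv$ containing $r$ has odd order and
any other component has even order. Applying Fact~\ref{forest} to each
component gives (a).

In all remaining cases, if $n$ is odd, let the root be a vertex whose degree is
a multiple of 4, or any vertex if $G$ is Eulerian. Obtain $F$ by applying
Fact~\ref{forest} to $G$. Suppose that some vertex $u$ with
$d(u)\equiv3\pmod4$ has an edge outside $F$. By parity it has two such edges,
and we take one that avoids the root as the spare edge. This gives (b). If
there is no such $u$, then (c) holds.
\end{proof}

Call a vertex other than the root \textit{odd} or \textit{even} according to
its degree in $G'$. Hang each component of $F$ from the root if it contains the
root, and from a leaf otherwise. In the latter case, the edge at that leaf is
an \textit{$F$-link}. Every vertex other than these leaves has an even number
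of children. Pair its child edges; each pair is a two-edge path, which we also
call an $F$-link. Every vertex other than the root is an endpoint of exactly
one $F$-link.

Apply Lemma~\ref{color} to $R=G'-E(F)$, and call the open trails
\textit{$R$-links}. Their endpoints are exactly the even vertices. We are still
free to color the two-edge $F$-links and to orient the spare edge. Once this is
done, the \textit{error} $\err(w)$ is the balance at $w$, counting passages in
both $F$ and $R$, plus the contribution of the spare edge to $s(w)$.

\begin{lemma}\label{errors}
We can make these choices so that every error is in $\{-1,0,1\}$ and the
following hold.
\begin{enumerate}
\item[(i)] The root has error $0$ or $1$ in case (a). It has error $0$ in cases
(b) and (c), unless $G$ is Eulerian.
\item[(ii)] At most one $R$-link has error $1$ at one endpoint and error $-1$
at the other.
\item[(iii)] Each odd vertex other than $v$ has error $0$, is flexible, or is
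rigid. At a \emph{flexible} vertex we may choose the error to be $1$ or $-1$,
without affecting any other error. A \emph{rigid} vertex has error $1$ and a
red passage in $R$, or error $-1$ and a blue passage in $R$. In case (c), no
vertex is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
The color of a two-edge $F$-link affects only the balance at its middle vertex,
so we treat each vertex $w$ separately. The balance from $R$ is in
$\{-1,0,1\}$. If the total number of passages at $w$ is even, then we can make
the balance 0, and we do. If it is odd and some passage at $w$ is in $F$, then
we can make the balance either $1$ or $-1$. Otherwise the balance is that from
$R$. This gives (iii); note that an odd vertex has an odd number of passages
only when its degree is 3 modulo 4.

At an even vertex, choose the balance in $\{0,-1\}$ if its $R$-link is red and
in $\{0,1\}$ if its $R$-link is blue. Lemma~\ref{color} ensures that this is
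possible. A root whose degree is a multiple of 4 has balance 0.

In case (a), $v$ has balance 0, and we orient $rv$ so that
$\err(r)\in\{0,1\}$. In case (b), $u$ has balance 0. Orient $uv$ so that
$|\err(v)|\le1$ and, if $v$ is even, so that $\err(v)$ stays in the two-element
set just prescribed. Now (ii) can fail for no $R$-link other than the one
at $u$.
\end{proof}

It remains to deal with the closed trails of $R$. On each we will choose a
vertex other than the root, its \textit{anchor}. We attach the closed trail to
the $F$-link of its anchor if the anchor is odd, and to the $R$-link of its
anchor if the anchor is even. Anchors are arbitrary unless we specify them, and
they do not affect the errors. From now on a \textit{link} includes the closed
trails attached to it. If a link $K$ has $\rho(K)$ red passages and $\beta(K)$
blue passages, then it has $|K|=\rho(K)+\beta(K)+1$ edges.

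\begin{lemma}\label{link}
Name either endpoint of a link $K$ its head and the other its tail. Given an
interval of $|K|$ labels beginning at $a$, put $K^+=a+\beta(K)$ and
$K^-=a+\rho(K)$. We can orient $K$ and label it with this interval so that its
contribution to each sum is the balance of its passages at that vertex, plus
$K^+$ at the head, and minus $K^-$ at the tail.
\end{lemma}
\begin{proof}
If $K$ has no closed trail, direct it from tail to head. Let the labels
decrease along it if it is red and increase otherwise.

Now use induction on the number of closed trails. Let $Z$ be one of them, with
anchor $w$. Direct $Z$ cyclically and, starting from $w$, give it consecutive
labels, decreasing if it is red and increasing if it is blue. Its contribution
is the balance of its passages, except for an extra $-|Z|$ at $w$ if it is red
and an extra $+|Z|$ at $w$ if it is blue. Give $Z$ the lowest labels of the
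interval if it is red and $w$ is the head, or if it is blue and $w$ is the
tail. Otherwise give it the highest labels. Label the rest of $K$ by induction.
In each case, adding a red $Z$ raises $K^-$ by $|Z|$ and leaves $K^+$
unchanged, while adding a blue $Z$ does the reverse.
\end{proof}

View the links as the edges of a multigraph on the vertices other than the
root. Odd vertices have degree 1, and each even vertex meets one $F$-link and
one $R$-link. So each component is a \textit{single} (one $F$-link), a
\textit{chain} (a path with an odd number of links, at least 3), or a
\textit{ring} (a cycle with an even number of links, possibly 2). We direct the
links of each component alternately. Each even vertex is then a \textit{sink},
the head of both its links, or a \textit{source}, the tail of both. Each single
or chain has one odd head and one odd tail, and we may choose which is which.

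We will put the links in a list and give them consecutive intervals of labels
in that order, starting at 2 if there is a spare edge and at 1 otherwise. By
Lemma~\ref{link},
\begin{equation}\label{sum}
s(w)=\err(w)+\sum_{K\text{ with head }w}K^+-\sum_{K\text{ with tail }w}K^-.
\end{equation}
Both $K^+$ and $K^-$ lie in the interval of $K$. If $L$ immediately follows
$K$, then
\begin{equation}\label{gap}
L^+-K^+=\rho(K)+1+\beta(L)\qquad\text{and}\qquad L^--K^-=\beta(K)+1+\rho(L).
\end{equation}

\section{Vertices of even degree}

By \eqref{sum}, sinks have sum at least 2 and sources have sum at most $-2$. So
an even vertex conflicts neither with the root nor with an even vertex of the
other kind. Since two errors differ by at most 2, we also have the following
test.

\begin{fact}\label{test}
Suppose that two sinks, or two sources, have their links in positions $i<j$ and
$i'<j'$ of the list. If $i<i'$, $j<j'$, and $(i'-i)+(j'-j)\ge3$, then they do
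not conflict.
\end{fact}

Our list begins with the \textit{low} links, which we choose and order in
Section~\ref{sec:odd}. They consist of all links with an odd endpoint and at
most two others. The last low link will always have an odd endpoint. Within any
one chain or ring, the low links will all be $F$-links or all be $R$-links. So
if a chain or ring contains a low link, then its other links form paths of odd
length, which we call \textit{pieces}. Each piece has a sink at one end and a
source at the other. We call these two vertices \textit{exposed}; they are the
even vertices that meet low links.

We list the links of the pieces in \textit{rounds}. In each round, we go
through the remaining pieces in a fixed order. If a piece has one link, we list
it and the piece disappears. Otherwise we list the link at its sink end and
then the link at its source end, and we delete both, leaving a shorter piece.
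If the last low link meets a source, then we interchange ``sink'' and
``source'' in this rule; if it meets no even vertex, then we may use either
version. In the first round only, we may move the one-link pieces to any
positions within the round.

Finally we list the rings that have no low link, one ring at a time. Unless the
ring has four links, we list any one of its links and then treat the rest as a
piece. If it has four links, we give its sources the relative positions
$\{1,2\}$ and $\{3,4\}$ and its sinks the positions $\{1,3\}$ and $\{2,4\}$,
with $\{1,3\}$ going to a sink of smallest error.

\begin{lemma}\label{even}
If two even vertices conflict, then both are exposed. An even vertex can
conflict with an odd vertex only if one of its links contributes $\pm1$ to its
sum in \eqref{sum} and its error has the opposite sign.
\end{lemma}
\begin{proof}
Say that an even vertex is \textit{finished} when its second link is listed.
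Let $w$ and $w'$ be even vertices of the same kind that are not both exposed.
Let their links have positions $i<j$ and $i'<j'$, where $j<j'$. If $j<i'$, then
Fact~\ref{test} applies. So we may assume that both lie on the original pieces
or both lie on the same ring with no low link.

Suppose that they lie on the original pieces. By symmetry, assume that the link
at the sink end is listed first. Of the two links deleted from a piece in one
round, the first leads to the new source end and the second leads to the new
sink end. If $w$ and $w'$ are finished in the same round, then it is not the
first round, and each of their pieces lost two links in the preceding round.
Hence $i'-i\ge2$. If they are finished in different rounds, then $i<i'$.
Suppose that $i'=i+1$. Then link $i'$ opens a round, so $w'$ is a source. Link
$i$ closes a round or is the last low link, so $w$ is a sink. This is a
contradiction. So again $i'-i\ge2$, and Fact~\ref{test} applies.

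The same argument works on a ring with at least six links, except that the
first link of the ring meets a source as well as a sink. Thus we can have
$i'=i+1$ when $w$ and $w'$ are the sources finished in the first two rounds.
But then $j'-j=2$. A ring with two links has only one vertex of each kind. On a
ring with four links, Fact~\ref{test} applies to the sources, and the sums at
the sinks differ by at least 2.

For the second claim, let $\theta$ be the largest label on a low link. Every
odd vertex has $|s|\le\theta+1$. Every even vertex has a link that is not low,
so it has $|s|\ge\theta+2$ except in the situation described.
\end{proof}

\section{Vertices of odd degree}\label{sec:odd}

We list the low links while walking on the grid $\{-1,0,1\}^2$. From the point
$(x,y)$, a step \textit{right} or \textit{left} increases or decreases $x$ by
1, and a step \textit{up} or \textit{down} increases or decreases $y$ by 1. The
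walk obeys three rules.
\begin{enumerate}
\item A link with an odd head may be listed only when $x$ is the error of its
head. A link with an odd tail may be listed only when $y$ is the error of its
tail.
\item Steps right and down are free. Each step left or up must be \textit{paid
for} by the last link listed before it or the first link listed after it.
\item If the head of $K$ is even, then $K$ can pay for $|K|$ steps left. If its
head is odd, then it can pay for $\beta(K)$ steps left before it and $\rho(K)$
after it. If the tail of $K$ is even, then $K$ can pay for $|K|$ steps up. If
its tail is odd, then it can pay for $\rho(K)$ steps up before it and
$\beta(K)$ after it.
\end{enumerate}

\begin{lemma}\label{walk}
Suppose that the walk runs from $(x_0,y_0)$ to $(x_1,y_1)$ and that the low
links receive the labels $a,\ldots,\theta$. Then the sums at odd heads are
distinct and lie in $[a+x_0,\theta+x_1]$, and the sums at odd tails are
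distinct and lie in $[-\theta+y_1,-a+y_0]$.
\end{lemma}
\begin{proof}
The interval of a link $K$ has $\beta(K)$ labels below $K^+$ and $\rho(K)$
labels above it. Let $K$ and $L$ be successive links with odd heads. By rule~3,
the number of steps left between them is at most the number of labels strictly
between $K^+$ and $L^+$. So the error drops by less than $L^+-K^+$, and the sum
strictly increases. The same count before the first odd head and after the last
gives the bounds. The argument for tails is symmetric, using $K^-$ and steps
up.
\end{proof}

The \textit{type} of a single or chain is the unordered pair of errors at its
two odd vertices. A single of type $\{x,y\}$ can be listed at $(x,y)$ or at
$(y,x)$, by choosing its direction. We name the six classes of singles as
follows.
\[
\begin{array}{c|cccccc}
\text{class}&A&B&C&P&Q&X\\ \hline
\text{type}&\{-1,-1\}&\{1,1\}&\{0,0\}&\{0,1\}&\{0,-1\}&\{1,-1\}
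\end{array}
\]
For a chain, we write $H$ for the link at its odd head and $T$ for the link at
its odd tail. Thus $H$ meets an exposed source and can pay for a step up, while
$T$ meets an exposed sink and can pay for a step left.

If neither odd vertex of a chain has error $1$, then we can list $T$ and $H$ in
a \textit{round trip} from $(0,0)$, whichever direction the chain has. Go down
to the error of the tail, list $T$, step left if the head has error $-1$, list
$H$, step up if $y=-1$, and step right if $x=-1$.

The rules have a \textit{mirror symmetry}. It negates all errors, maps $(x,y)$
to $(-y,-x)$, and interchanges red and blue, heads and tails, and sinks and
sources. It fixes the points $(0,0)$ and $(1,-1)$.

\begin{theorem}\label{main}
Every connected graph has an antimagic orientation.
\end{theorem}
\begin{proof}
We first handle case (c) of Lemma~\ref{setup}, where every odd vertex has error
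0 or is flexible. Choose the flexible errors so that each single is in $C$,
$P$, or $X$, and so that no odd vertex of a chain has error $1$. If there is a
chain, fix an even vertex $w$ joined by a link to one of its odd vertices. By
applying the mirror symmetry before choosing the flexible errors, we may assume
that $\err(w)\ge0$. Direct this chain so that $w$ is a sink.

Start at $(0,0)$ and make a round trip for each chain, beginning with the chain
of $w$. Then list $C$ at $(0,0)$, $P$ at $(1,0)$, and $X$ at $(1,-1)$. By
Lemma~\ref{walk}, the sums at odd vertices are distinct and nonzero; if there
are any odd vertices, then the root has sum 0. Order the pieces as their chains
were listed. The links $T$ and $H$ alternate, so Fact~\ref{test} rules out
conflicts between exposed vertices. Only the first link of the list can
contribute $\pm1$. If odd vertices exist, then the only even vertex this link
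can meet is the sink $w$. So by Lemma~\ref{even} there are no conflicts.

Now assume that there is a spare edge, so the links receive labels from 2
onward. Our walk will start at $(0,1)$. By Lemma~\ref{walk}, odd heads have
distinct sums that are at least 2, and odd tails have distinct sums that are at
most $-1$. The root has sum 0 or 1. By Lemma~\ref{even}, we have just two
goals: to list all the low links by a legal walk, and to avoid conflicts
between exposed vertices.

Choose the flexible errors so that no single or chain with a flexible vertex
has type $\{1,1\}$ or $\{-1,-1\}$. By Lemma~\ref{errors}(iii), every single or
chain of these two types then has a rigid vertex. If a red closed trail passes
through an endpoint of a single in $B$, then we anchor one such trail at one
such endpoint and call that single the \textit{valve} of $B$. It has
$\rho\ge2$. In the same way, $A$ may have a valve, which has $\beta\ge2$. If
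$B$ is nonempty and has no valve, then some red $R$-link has a passage, and
hence at least two edges. The same holds for $A$ and blue.

We always begin by listing $P$ at $(0,1)$, and we always end by walking freely
to $(1,-1)$ and listing $X$. The middle of the walk depends on the number of
chains. In Cases~1 and~2 we first step down to $(0,0)$ and list $C$. From there
on we may use the mirror symmetry, provided that our walk has a place for
singles of type $\{0,1\}$ as well as a place for $Q$.

\medskip\noindent\textit{Case 1: there are at least two chains.}
By symmetry, assume that not every chain has type $\{1,1\}$. Direct each chain
so that the error $h$ at its odd head is at least the error $t$ at its odd
tail. Let chain~2 be one for which $(h,t)$ is lexicographically largest, and
let chain~1 be another chain, not of type $\{1,1\}$. Then $t_1\le0$ and
$h_1\le h_2$.

Make a round trip for every other chain with $h\le0$. Go down to $(0,t_1)$,
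list $T_1$, and step left. Go down to $(-1,-1)$ and list $A$. Go right to
$(h_1,-1)$, list $H_1$, and step up. Go right to $(h_2,0)$, list $H_2$, and
step up. Go right to $(1,1)$ and list $B$. Now descend to $(1,-1)$. On the way,
list $T_2$ at $(1,t_2)$, and after it list $H$ and then $T$ at $(1,t)$ for each
remaining chain. This is possible because each remaining chain has $h=1$ and
$t\le t_2$.

We list $Q$ just before $T_1$ if $t_1=-1$, and just after the step left that
follows $T_1$ if $t_1=0$. Singles of type $\{0,1\}$ have a place in the final
descent. The low links of the chains appear in the order
\[
T\,H\;\cdots\;T\,H\;\;T_1\,H_1\;\;H_2\,T_2\;\;H\,T\;\cdots\;H\,T .
\]
Order the pieces in the same way. By Fact~\ref{test}, the only possible
conflict is between the exposed sources of chains 1 and 2.

Suppose that this conflict occurs. Let $K_1$ and $K_2$ be the $R$-links at
these sources. Then $K_2$ immediately follows $K_1$, we have $K_2^--K_1^-=1$,
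and the two sources have errors $-1$ and $1$, respectively. In particular, at
least one of the two pieces has just one link, so we may exchange $K_1$ and
$K_2$ in the list. This moves the two sums in opposite directions, which
resolves the conflict.

Fact~\ref{test} still applies to every other pair of exposed vertices of the
same kind, except for the sinks of chains 1 and 2 when both pieces have one
link. Call these sinks $w_1$ and $w_2$. By \eqref{gap},
$\beta(K_1)=\rho(K_2)=0$, so after the exchange $K_1^+-K_2^+=1$. Since
$T_2^+-T_1^+\ge3$, we get
\[
s(w_2)-s(w_1)\ge 2+\err(w_2)-\err(w_1).
\]
A conflict would require $\err(w_1)=1$ and $\err(w_2)=-1$. Then both $K_1$ and
$K_2$ would have errors $1$ and $-1$ at their endpoints, contrary to
Lemma~\ref{errors}(ii).

\medskip\noindent\textit{Case 2: there is exactly one chain.}
By symmetry, we may assume that the chain does not have type $\{-1,-1\}$. We
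may also assume that if $A$ is nonempty and $B$ is empty, then the chain has
type $\{1,1\}$. Direct the chain so that its odd head has error $h\ge0$; if the
type is $\{1,1\}$, let this head be rigid. Go right to $(h,0)$, list $H$, step
up, go right to $(1,1)$, and list $B$, with its valve last if it has one.
Singles of type $\{0,1\}$ have a place just before $H$ or just after the step
up. In each continuation below, the final free walk can pass through $(0,-1)$,
and we list $Q$ there.

If $A$ is empty or has a valve, go down to the error of the odd tail, list $T$,
and step left. If $A$ has a valve, continue down to $(0,-1)$, step left, and
list $A$ with its valve first. There is only one piece, so there is no
conflict. Hence we may assume that $A$ is nonempty and has no valve.

Suppose that no $F$-link has two even endpoints. Then there is only one
$R$-link, and it is blue, so all red trails of $R$ are closed. If $B$ is
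nonempty, then it has a valve. If $B$ is empty, then the odd head of the chain
is rigid with error 1, and we anchor a red trail there. Either way, the last
link listed so far has an odd head and $\rho\ge2$. It pays for two steps left,
to $(-1,1)$. We descend to $(-1,-1)$, listing $T$ on the way, and then list
$A$. Again there is only one piece.

Suppose instead that some $F$-link $D$ has two even endpoints. Make $D$ low. Go
down to the error of the odd tail and list $T$ and $D$ consecutively, in either
order, stepping left after each. Then go down to $(-1,-1)$ and list $A$. There
are two pieces, and we may also take these in either order.

Let $\Delta^+$ be the difference between the sums at the two exposed sinks, and
define $\Delta^-$ likewise for the exposed sources. Exchanging the pieces
changes each of $\Delta^+$ and $\Delta^-$ by $\pm N$, where $N$ is the number
of edges listed in the first round. Exchanging $T$ and $D$ changes $\Delta^+$
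by $\pm(|T|+|D|)$ and changes $\Delta^-$ by $\pm|T|$. So each difference
vanishes for at most two of our four options, and it vanishes for two only if
its two changes have equal absolute value. Since $N$ cannot equal both
$|T|+|D|$ and $|T|$, at most three options have a conflict.

\medskip\noindent\textit{Case 3: there is no chain.}
Now every $R$-link lies on a ring. Call $A$ or $B$ \textit{bad} if it is
nonempty and has no valve.

First suppose that at most one class is bad. We are at $(0,1)$. If $B$ is
nonempty, step right, list $B$ with its valve last, and step left. List $C$ at
$(0,0)$ and $Q$ at $(0,-1)$. If $A$ is nonempty, step left and list $A$ with
its valve first. The valves pay for the steps left. For a bad class, we pay
instead by making one $R$-link low and listing it at that step. (If no single
would follow this link, then we omit the link and the step.) There is at most
one piece, so there is no conflict.

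Now suppose that both classes are bad. Let $S$ be a red $R$-link with at least
two edges. If there is more than one ring, let $S'$ be an $R$-link on a ring
not containing $S$. Otherwise the only ring also has a blue $R$-link with at
least two edges, and we let $S'$ be the next $R$-link after $S$ on the ring.
Make $S$ and $S'$ low. List $C$ at $(0,0)$, list $S'$, step left, and go down
to list $A$. List $Q$ at $(0,-1)$, list $S$, step up twice, and go right to
list $B$. There are two pieces, and at least one link lies between $S'$ and
$S$ in the list.

If $S$ and $S'$ are on different rings, take the piece at $S'$ first; then
Fact~\ref{test} applies. If they are on the same ring, then one piece is the
$F$-link $K$ between them. Suppose that the other piece has at least three
links. In the first round, list its link meeting $S'$, then $K$, and then its
link meeting $S$. This order is allowed because the last low link is a single.
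Again Fact~\ref{test} applies to the two exposed sinks and to the two exposed
sources.

Finally, suppose that the other piece is one $F$-link $K'$. Then $S'$ is the
blue link with at least two edges, so the walk remains legal if we exchange $S$
and $S'$. This changes each of $\Delta^+$ and $\Delta^-$, defined as in Case~2,
by at least $|S|+|S'|+2\ge6$ in absolute value. Exchanging $K$ and $K'$ changes
each by $\pm(|K|+|K'|)$. No closed trail is attached to $K$ or $K'$, since
their endpoints are even, so $|K|+|K'|\le4$. Thus each difference vanishes for
at most one of the four options, and some option has no conflict.
\end{proof}

We used connectivity only in Lemma~\ref{setup}, whose proof also works when
every component has even order. So all such graphs have antimagic orientations
as well.

\section{Undirected graphs with odd degrees}\label{sec:undirected}

Cranston~\cite{Cr} and Kaplan, Lev, and Roditty~\cite{KLR} place pairs of
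labels with a constant total at a common vertex. Modulo that total, such a pair
behaves like one directed edge. This lets us apply our method to undirected
graphs, as long as we keep all the sums in a short interval.

\begin{theorem}\label{undirected}
If a connected graph has all degrees odd and an even number of edges, then it
is antimagic.
\end{theorem}
\begin{proof}
Let $G$ have $2e$ edges. By a theorem of Kotzig~\cite{Ko}, every connected
graph with an even number of edges decomposes into paths of length 2. Replace
each path $awb$ of such a decomposition by an edge $ab$. We obtain a loopless
multigraph $J$ with $e$ edges and all degrees odd. Suppose that $J$ is oriented
and labeled. If $ab$ is directed toward $b$ and has label $z$, give $wb$ the
label $z$ and give $aw$ the label $2e+1-z$. This is a labeling of $G$, and its
totals agree with the sums in $J$ modulo $2e+1$. So it suffices to make the
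sums in $J$ distinct, with any two differing by at most $2e$.

Every component of $J$ has even order. Form $F$, $R$, and the links as in
Section~\ref{sec:links}, with no root and no spare edge; parallel edges cause
no difficulty. Every link is a single. Every trail of $R$ is closed and has at
least two edges. As in Lemma~\ref{errors}, each vertex has error 0, is
flexible, or is rigid.

A leaf of $F$ is not flexible, so a single with two flexible endpoints comes
from a two-edge path in $F$. Call such a single \textit{good}. Working downward
in $F$, give both endpoints of a good single error $1$ if its path is red and
error $-1$ if its path is blue. Give every other flexible vertex error $1$. A
good single can be listed on a walk from $(0,0)$ back to $(0,0)$. If it is red,
step right and up before it, and left and down after it; the blue case is the
mirror image.

Divide the other singles into the classes $A,B,C,P,Q,X$. Each single in $B$ has
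a rigid endpoint, so if $B$ is nonempty, then we can give it a valve. Every
endpoint with error $-1$ in these classes is rigid. If there is such an
endpoint, then we anchor a blue trail at one, choosing it in $A$ if possible.
Call its single $V$, and remove $V$ from its class.

Start at $(0,1)$ and list $P$. If $B$ is nonempty, step right, list $B$ with
its valve last, and step left. Go down to $(0,0)$, and list $C$ and the good
singles. If $V$ does not exist, then we are finished. Otherwise list $Q$ at
$(0,-1)$ and $X$ at $(1,-1)$. Direct $V$ so that its tail has error $-1$. Since
$\beta(V)\ge2$, we can step left to the error of its head and list $V$. If that
error is $-1$, list $A$. If not, then $A$ is empty, and we step up twice.

The walk starts at $(0,1)$ and the labels start at 1. So by Lemma~\ref{walk},
heads have distinct positive sums and tails have distinct nonpositive sums. The
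walk ends at a point $(x_1,y_1)$ with $x_1\le y_1$, so any two sums differ by
at most $(e+x_1)-(-e+y_1)\le2e$.
\end{proof}

\end{document}
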